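# TREND-FREE BLOCK DESIGNS FOR POLYNOMIAL TRENDS OF ANY DEGREE

Claude

*Autonomous unpublished manuscript*

We ask when the units of a block design can be ordered within blocks so that treatment comparisons are orthogonal to a polynomial trend of degree $p$. For block size $k$, it is necessary that $\gcd(k,\operatorname{lcm}(1,\ldots,p+1))$ divide every replication. We prove that this is also sufficient for every binary design whose replications exceed a bound determined by $p$ and the smallest canonical efficiency factor. The bound does not depend on the block size or on the numbers of treatments and blocks. In particular, for each $p$, all but finitely many balanced incomplete block designs that meet the divisibility condition can be made *trend-free*, and are then *maximin universally optimal*. Some assumption on connectedness is unavoidable: without one, even the linear problem is NP-complete.

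**1. Introduction.** When the units in a block follow one another in time or space, the response may drift with position. Adjusting for the drift generally costs information about the treatments. An experimenter who has chosen a good block design would therefore like to order each block so that this cost is zero. Whenever that can be done, the optimality properties of the design carry over to the model with a trend.

Bradley and Yeh [5] called such designs trend-free and developed their theory for polynomial trends of any degree. For a linear trend, Yeh and Bradley [24] conjectured that a connected binary design with block size $k$ and common replication $r$ can be made trend-free whenever $r(k+1)$ is even. Stufken [21] found counterexamples. Chai and Majumdar [6] proved the conjecture for even $k$ and for balanced incomplete block (BIB) designs.

Less is known for higher degrees. If $k$ divides every replication, König's edge-coloring theorem places each treatment equally often in each position, which removes every trend. Lin and Dean [15] studied cyclic and generalized cyclic designs, Chai and Stufken [7] studied higher order trends, and Lin and Stufken [16] gave a search algorithm. Majumdar and Stufken [17], whose work is our starting point, found maximin universally optimal designs in a mixed model with linear trends. Their designs come from semibalanced arrays, so the number of blocks for $v$ treatments is a multiple of $v(v-1)/2$. To our knowledge, no general theorem shows that the natural divisibility condition suffices, even for BIB designs and a quadratic trend.

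We prove such a theorem for every degree $p$. Let a binary design have smallest canonical efficiency factor $e_d$, and let all its replications be at least $C_pe_d^{-400}$, where $C_p$ depends only on $p$. The design can then be made trend-free of degree $p$ if and only if $\gcd(k,\operatorname{lcm}(1,\ldots,p+1))$ divides every replication. No symmetry is assumed, and the replications may be unequal.

The main difficulty is that $k$ may be arbitrarily large compared with the replications. A treatment then occupies only a few positions, and these must solve $p$ Diophantine equations exactly, while every block must use every position exactly once.

Section 2 gives the model and the necessary condition. Section 3 derives the main theorem from four lemmas, and Section 4 examines the role of connectedness. The remaining proofs are in Section 5.

**2. Setup and basic results.** A design $d$ assigns $v\ge2$ treatments to the units of $b$ blocks of size $k$. Treatment $i$ occurs $n_{ij}$ times in block $j$ and has replication $r_i\ge1$. Write $N_d=(n_{ij})$, $\mathbf r_d=(r_1,\ldots,r_v)'$ and $R_d=\operatorname{diag}(r_1,\ldots,r_v)$. An *ordering* of $d$ assigns the positions $0,\ldots,k-1$ bijectively to the units of each block. It determines the matrix $M_d=(m_{ix})$, where $m_{ix}$ is the number of times treatment $i$ occupies position $x$.

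Let $1\le p<k$, and let the columns of $\Phi$ be the orthonormal polynomials $\phi_1,\ldots,\phi_p$ of degrees $1,\ldots,p$ on the positions. If $d(x,j)$ is the treatment in position $x$ of block $j$, the model is

$$
y_{xj}=\mu+\tau_{d(x,j)}+\beta_j+\sum_{l=1}^p\theta_l\phi_l(x)+\varepsilon_{xj}. \tag{2.1}
$$

The block effects and errors have mean zero, are uncorrelated, and have variances $\sigma_\beta^2$ and $\sigma^2$. Put $\lambda_0=\sigma_\beta^2/(\sigma^2+k\sigma_\beta^2)$. The limiting value $\lambda_0=1/k$ represents fixed block effects. The information matrix for the treatment effects satisfies

$$
\sigma^2C_d=C_d^0-\frac1bM_d\Phi\Phi'M_d',\qquad
C_d^0=R_d-\lambda_0N_dN_d'-\frac{1-k\lambda_0}{bk}\mathbf r_d\mathbf r_d'. \tag{2.2}
$$

If the covariance matrix of a block is only known to be at most $\sigma^2\mathbf I_k+\sigma_\beta^2\mathbf 1_k\mathbf 1_k'$ in the Löwner ordering, then (2.2) is the minimal information matrix in the sense of [17]. Universal optimality for (2.2) is then maximin universal optimality.

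DEFINITION 2.1. A vector $u\in\mathbb R^k$ is *balanced* if $u'\Phi=0$. A set $P$ of positions is balanced if its indicator $\mathbf 1_P$ is balanced. An ordering is *trend-free of degree $p$* if every row of $M_d$ is balanced, that is, if $\sigma^2C_d=C_d^0$.

Let

$$
\gamma(x)=\left(\binom x1,\ldots,\binom xp\right),\qquad \bar\gamma_k=\frac1k\sum_{x=0}^{k-1}\gamma(x).
$$

Then $u$ is balanced exactly when $\sum_xu_x\gamma(x)=(\sum_xu_x)\bar\gamma_k$. Throughout,

$$
D=\gcd\bigl(k,\operatorname{lcm}(1,\ldots,p+1)\bigr).
$$

LEMMA 2.2. *For an integer $s$, we have $s\bar\gamma_k\in\mathbb Z^p$ if and only if $D\mid s$. Hence $D$ divides the size of every balanced set, and every replication of a design that has a trend-free ordering.*

PROOF. Coordinate $l$ of $\bar\gamma_k$ is $\binom k{l+1}/k=\binom{k-1}l/(l+1)$, so its denominator divides $D$. Conversely, let a prime power $q^a>1$ divide $D$, and take $l=q^a-1\le p$. By Lucas' theorem, $q$ does not divide $\binom{k-1}l$. The denominator of this coordinate is therefore $q^a$. $\square$

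The *smallest canonical efficiency factor* $e_d$ is the second smallest eigenvalue of $\mathbf I_v-k^{-1}R_d^{-1/2}N_dN_d'R_d^{-1/2}$. It lies in $[0,1]$ and is positive exactly when $d$ is connected. For a set $X$ of blocks, put

$$
n_i(X)=\sum_{j\in X}n_{ij},\qquad f_i(X)=\min\{n_i(X),\,r_i-n_i(X)\}.
$$

We call $d$ *$\varepsilon$-expanding* if

$$
\sum_if_i(X)\ge\varepsilon k\min\{|X|,\,b-|X|\}\qquad\text{for all }X. \tag{2.3}
$$

Both sides are unchanged when $X$ is replaced by its complement.

LEMMA 2.3. *Every design $d$ is $(e_d/2)$-expanding.*

PROOF. The matrices $N_d'R_d^{-1}N_d$ and $R_d^{-1/2}N_dN_d'R_d^{-1/2}$ have the same nonzero eigenvalues, and the first has eigenvector $\mathbf 1_b$ with eigenvalue $k$. Hence

$$
\sum_if_i(X)\ge\sum_i\frac{n_i(X)(r_i-n_i(X))}{r_i}
=\mathbf 1_X'(k\mathbf I_b-N_d'R_d^{-1}N_d)\mathbf 1_X
\ge e_dk\frac{|X|(b-|X|)}b.\qquad\square
$$

**3. Trend-free designs.** We first partition the positions into small balanced sets. We then divide the design into smaller designs, each responsible for a union of these sets, and order the smaller designs separately. The four lemmas of this section are proved in Section 5.

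3.1. *Partitioning the positions.* Prouhet [20] partitioned certain intervals into sets with equal power sums. In his construction the sets grow with the interval. We need sets of bounded size, for an interval of any length.

LEMMA 3.1. *There are constants $L=L(p)$ and $k_0=k_0(p)$ with the following properties. For every $k>p$, the positions can be partitioned into balanced sets of size at most $L$, called cells. Each cell supports a balanced integer vector $u$ with $\sum_xu_x=D$ and $\max_x|u_x|\le L$. If $k\ge k_0$, we may take $u=\mathbf 1_{A'}-\mathbf 1_A$, where $A$ and $A'$ are disjoint nonempty balanced subsets of the cell.*

3.2. *Orderings when $k$ is small.* If the replications are large relative to $k$, every nearly uniform matrix with the correct margins arises from an ordering.

LEMMA 3.2. *Let $d$ be $\varepsilon$-expanding, where $0<\varepsilon\le1$ and $k\ge2$, and put $\delta=\varepsilon/(4k^3)$. Suppose that every $r_i\ge r$, where $r$ is a positive integer with $\delta^2r\ge6\log(2kr)$. Let $M^*=(m^*_{ix})$ be an integer matrix with row sums $r_i$, column sums $b$ and $|m^*_{ix}-r_i/k|\le\delta r_i$. Then some ordering has $M_d=M^*$.*

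3.3. *Reducing the block size.* In this subsection $n$ is an integer, $r_*=n^{399}$, and $n_0=n_0(p)$ is a sufficiently large constant. When a design is divided into smaller designs, $D$ keeps its original value.

DEFINITION 3.3. A treatment is *large* if its replication is at least $r_*$. A design is *$(n,\varepsilon)$-tame* if:

(i) every replication is a multiple of $D$ in $[r_*/4,\,nr_*]$;

(ii) every $n_{ij}\le n$;

(iii) inequality (2.3) holds with the sum restricted to the large treatments.

A *refinement* of a design is obtained by partitioning the units of each treatment into groups and regarding each group as a new treatment. Sums of balanced vectors are balanced, so a trend-free ordering of a refinement is trend-free for the original design.

LEMMA 3.4. *Let $n\ge n_0$ and $k\ge n^{50}$. Suppose that $d$ is $(2n)^{-1}$-expanding, and that $D\mid r_i$ and $r_i\ge n^{400}n_{ij}$ for all $i,j$. Then $d$ has an $(n,2n^{-2})$-tame refinement.*

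LEMMA 3.5. *Let $n\ge n_0$, $k\ge n^{50}$ and $n^{-2}\le\varepsilon\le1$. Let $k=k_1+k_2$, where $k_1,k_2\ge k/3$ are multiples of $D$. The units of an $(n,\varepsilon)$-tame design with block size $k$ can be divided into two $(n,\varepsilon-2k^{-1/10})$-tame designs, containing $k_1$ and $k_2$ units, respectively, from every block.*

A treatment with no units in one of the two designs is omitted from that design. The point of Lemma 3.5 is that the block size falls while the lower bound on the replications stays fixed.

3.4. *Existence and optimality.* We can now prove the main result.

THEOREM 3.6. *For every $p\ge1$ there is a constant $C_p$ with the following property. Let $d$ be a connected design with block size $k>p$ such that*

$$
r_i\ge C_p\,e_d^{-400}\,n_{ij}\qquad\text{for all }i,j. \tag{3.1}
$$

*Then $d$ has a trend-free ordering of degree $p$ if and only if $\gcd(k,\operatorname{lcm}(1,\ldots,p+1))$ divides every $r_i$.*

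PROOF. Necessity is Lemma 2.2. For sufficiency, take $n_0\ge L$ large, $C_p=(2n_0)^{400}$ and $n=\lceil n_0/e_d\rceil$. Then $r_i\ge n^{400}n_{ij}$, and $d$ is $(2n)^{-1}$-expanding by Lemma 2.3.

We claim that the positions can be partitioned into unions $P$ of cells, and a refinement of $d$ can be divided into designs $d_P$, so that:

- $d_P$ contains $|P|$ units from each block, where $2\le|P|<n^{50}$;
- $d_P$ is $n^{-2}$-expanding;
- the replications of $d_P$ are multiples of $D$ and are at least $r_*/4$.

If $k<n^{50}$, no division is needed. Otherwise, apply Lemma 3.4 and associate the refinement with the set of all positions. Whenever a current set $P$ has $|P|\ge n^{50}$, divide it into two unions of cells, each of size at least $|P|/3$. These sizes are multiples of $D$ by Lemma 2.2, so Lemma 3.5 divides $d_P$ accordingly. Each division multiplies the block size by at most $2/3$. Along any sequence of divisions, the total loss in the expansion parameter is therefore at most

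$$
2n^{-5}\sum_{t\ge0}(2/3)^{t/10}<n^{-2}.
$$

Thus Lemma 3.5 remains applicable, and the claim follows.

Fix $P$, and now let $r_i$ denote the replications of $d_P$. Since $\sum_ir_i/|P|=b$, we can round the numbers $r_i/|P|$ up or down to integers $a_i$ with sum $b$. Put

$$
c_i=(r_i-|P|a_i)/D. \tag{3.2}
$$

These are integers with $\sum_ic_i=0$ and $|c_i|\le|P|$. Take $u$ from Lemma 3.1 for one cell of $P$, and let row $i$ of $M^*$ be

$$
a_i\mathbf 1_P+c_iu .
$$

Each row is balanced. On the columns in $P$, the matrix has row sums $r_i$ and column sums $b$, and its entries differ from $r_i/|P|$ by at most $1+L|P|\le n^{52}$.

Apply Lemma 3.2 to $d_P$ with $\varepsilon=n^{-2}$ and $r=n^{398}$. Here $\delta\ge n^{-153}$, so its hypotheses hold. We obtain an assignment of the positions in $P$ to the units of $d_P$ with count matrix $M^*$. Together, these assignments form an ordering of $d$ in which every row of $M_d$ is a sum of balanced vectors. $\square$

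By (2.2), $\sigma^2C_d\preceq C_d^0$ for every ordering, with equality for a trend-free one. Suppose that $d$ satisfies (3.1) and the divisibility condition, and is optimal in some class when there is no trend, for a criterion that is monotone in the Löwner ordering. Its trend-free ordering is then optimal under (2.1) among all orderings of all designs in that class. For BIB designs this gives the following.

COROLLARY 3.7. *Fix $p$. Apart from finitely many parameter sets, a BIB design with $k>p$ has a trend-free ordering of degree $p$ if and only if $D$ divides its replication $r$. This ordering is maximin universally optimal among all designs with the same $v,b,k$, simultaneously for all $\lambda_0\in[0,1/k]$.*

PROOF. Here $e_d=v(k-1)/(k(v-1))>1/2$, so (3.1) holds when $r\ge2^{400}C_p$. Only finitely many parameter sets have smaller $r$, because $k\le r$ by Fisher's inequality and $v\le r(k-1)+1$. A BIB design minimizes both $\sum n_{ij}^2$ and $\sum r_i^2$, so it maximizes the trace of $C_d^0$. Its trend-free ordering therefore has a completely symmetric information matrix of maximal trace, and is universally optimal by Kiefer [14]. $\square$

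REMARK 3.8. For $p=1$, the condition $D\mid r$ says that $r(k+1)$ is even. Theorem 3.6 therefore proves the Yeh–Bradley conjecture whenever $e_d\ge(C_1/r)^{1/400}$. Corollary 3.7 extends the BIB theorem of Chai and Majumdar [6] to every degree, with finitely many possible exceptions. If $k$ has no prime factor at most $p+1$, then $D=1$ and the divisibility condition is empty. We have not tried to optimize the constants, and the theorem does not settle small replications. The optimality statements concern a trend common to all blocks, and do not cover the block-specific random slopes also treated in [17].

REMARK 3.9. The sufficiency proof uses polynomials only to obtain the cells and the vectors $u$. For example, partition the positions into classes of size $s$, call a vector balanced if it is constant on each class, and take $D=L=s$. If $s$ divides all replications and (3.1) holds with a suitable constant $C(s)$, the same proof makes every treatment occur equally often in the positions of each class.

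**4. The role of connectedness.** Connectedness and large replications do not suffice by themselves, as the following example in the spirit of Stufken [21] shows. Let $k>p+1$ be prime, so that $D=1$. Take $k$ disjoint sets of $k$ treatments, with $r$ complete blocks on each set. Add one block containing a treatment from each set. In a trend-free ordering, the rows of $M_d$ for any one set have a balanced sum. This forces the treatment from that set into the middle position of the added block, which is impossible for all $k$ sets at once.

For arbitrary designs, a simple criterion cannot be expected. Recall that a *nowhere-zero $m$-flow* of a graph is an integer flow, conserved at every vertex, whose absolute values lie in $\{1,\ldots,m-1\}$.

PROPOSITION 4.1. *Let $G$ be a connected loopless graph with at least one edge, and let $m\ge2$. Form a design with $k=2m-1$ and one block for each edge. The block contains the two ends of the edge, one new treatment used once, and $m-2$ new treatments used twice each. This design has a trend-free ordering of degree $1$ if and only if $G$ has a nowhere-zero $m$-flow.*

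PROOF. Label the positions $-(m-1),\ldots,m-1$. An ordering is trend-free exactly when the labels of each treatment sum to zero. In each block, the new treatments must therefore take $0$ and $m-2$ opposite pairs. This leaves an arbitrary nonzero opposite pair for the ends of the edge. The remaining conditions are the conservation equations at the vertices. $\square$

For $k=5$, the existence problem is thus NP-complete, since nowhere-zero $3$-flows of planar graphs are dual to $3$-colorings [10]. For $k=9$, the assertion that these designs can be made trend-free for every bridgeless $G$ is Tutte's $5$-flow conjecture.

Say that a set of treatments *splits* a block if the block contains treatments both inside and outside the set. In both constructions above, some set splits very few blocks. The next theorem shows that, for a fixed large block size, such a bottleneck is the only obstruction besides divisibility. It allows $e_d$ to be arbitrarily small and places no restriction on the $n_{ij}$.

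THEOREM 4.2. *For every $p$ there is a constant $C_p'$ with the following property. Suppose that $k\ge C_p'$ and that every nonempty proper set of treatments splits at least $C_p'k^3$ blocks. Then the design has a trend-free ordering of degree $p$ if and only if $D$ divides every replication.*

**5. Proofs.** Write $\gamma(U)=\sum_{x\in U}\gamma(x)$ and $\|z\|_K=\max_l|z_l|/K^l$. We begin with a representation lemma of the classical Hilbert–Kamke type (see [2]), in the form that we need.

LEMMA 5.1. *For each $A\ge1$ there is $s_0=s_0(p,A)$ such that, for each integer $s\ge s_0$, the following holds with some $c=c(p,A,s)\in(0,1)$. If $K\ge1/c$, $z\in\mathbb Z^p$, $\|z-s\bar\gamma_K\|_K\le A$ and $|F|\le cK$, then there is an $s$-element set $U\subseteq\{0,\ldots,K-1\}\setminus F$ with $\gamma(U)=z$.*

PROOF. Let $\xi,\xi_1,\xi_2,\ldots$ be independent and uniform on $\{0,\ldots,K-1\}$, with $K$ large. Put $S_s=\sum_{a\le s}\gamma(\xi_a)$, $\kappa=p(p+1)/2$ and

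$$
\psi(\alpha)=\mathrm E\exp(2\pi\mathrm i\,\alpha\cdot\gamma(\xi)),\qquad\alpha\in[-\tfrac12,\tfrac12]^p.
$$

In this proof, $C$ and $c_1$ denote positive constants depending only on $p$.

By Vinogradov's mean value theorem [23, Corollary 1.3], the system $\sum_{a=1}^{\kappa+1}(x_a^l-y_a^l)=0$, $1\le l\le p$, has $O(K^{\kappa+2})$ solutions in an interval of $K$ integers. Replacing powers by binomial coefficients gives an equivalent system. Hence

$$
\int|\psi(\alpha)|^{2\kappa+2}\,d\alpha\le CK^{-\kappa}. \tag{5.1}
$$

We next show that, with $\beta=(K^l\alpha_l)_{l\le p}$,

$$
|\psi(\alpha)|\le\exp(-c_1\min\{1,|\beta|^2\}). \tag{5.2}
$$

Let $\eta=1-|\psi(\alpha)|$. Choose $\omega$ so that $g(x)=\alpha\cdot\gamma(x)-\omega$ satisfies $\mathrm E\cos2\pi g(\xi)=1-\eta$. If $\langle t\rangle$ is the distance from $t$ to the nearest integer, then $\mathrm E\langle g(\xi)\rangle\le\sqrt\eta$.

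Differences of $g$ of order $p+1$ vanish, so

$$
\langle g(x)\rangle\le\sum_{l=1}^{p+1}\binom{p+1}l\langle g(x\pm lh)\rangle .
$$

Choose the sign that points toward the farther end of the interval, and average over $1\le h\le(K-1)/(2p+2)$. This gives $\langle g(x)\rangle\le C\sqrt\eta$ at every point of the interval.

Write $g=g_1+g_2$ on the interval, with $g_1$ integer-valued and $|g_2|\le C\sqrt\eta$. Suppose that $C\sqrt\eta<2^{-p-1}$. The differences of $g_2$ of order $p+1$ are then integers of absolute value less than $1$. So $g_2$ agrees with a polynomial of degree at most $p$. Interpolation at $p+1$ points with spacing $\lfloor(K-1)/p\rfloor$ shows that its coefficient of $x^l$ is $O(\sqrt\eta K^{-l})$. The same bound follows for its $l$th difference at $0$, which is congruent to $\alpha_l$ modulo $1$. Thus $|\beta|=O(\sqrt\eta)$ unless $\eta$ exceeds a positive constant. This proves (5.2).

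Apply Fourier inversion to $s^{p/2}K^\kappa\Pr(S_s=z)$, substituting $\alpha_l=t_l/(\sqrt sK^l)$. Consider any sequence with $s,K\to\infty$ and $\|z-s\bar\gamma_K\|_K\le A$. By the central limit theorem for bounded summands, the integrand converges pointwise to $\exp(-2\pi^2t'\Sigma t)$. Here $\Sigma$ is the positive definite covariance matrix of $(V^l/l!)_{l\le p}$, with $V$ uniform on $[0,1]$.

For $|t|\le\sqrt s$, the integrand is bounded in modulus by $\exp(-c_1|t|^2)$. By (5.1) and (5.2), the remaining range contributes at most $Cs^{p/2}\exp(-c_1(s-2\kappa-2))$, which tends to zero. The integral therefore tends to a fixed positive constant. Consequently, for some $s_0\ge2\kappa+4$ and $c_2>0$,

$$
\Pr(S_s=z)\ge c_2s^{-p/2}K^{-\kappa}\qquad\text{whenever }s,K\ge s_0\text{ and }\|z-s\bar\gamma_K\|_K\le A.
$$

By (5.1), every point probability of $S_{s-1}$ or $S_{s-2}$ is at most $CK^{-\kappa}$. So the probability that $S_s=z$, with two of the $\xi_a$ equal or one of them in $F$, is at most $C(s^2+s|F|)K^{-\kappa-1}$. For small enough $c$, this is less than the lower bound. $\square$

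In the next proof, sets are reserved in advance and remain balanced if they are not used. This is an instance of the absorption method, which Müyesser and Pokrovskiy [18] applied to zero-sum partitions of groups.

PROOF OF LEMMA 3.1. The matrix $\bigl(\binom xl\bigr)_{0\le x,l\le p}$ is unimodular and $D\bar\gamma_k$ is integral. Hence there is always a balanced integer vector with sum $D$. For the finitely many $k<k_0$ we can therefore use a single cell, increasing $L$ if necessary. Assume from now on that $k$ is large.

Put $g(x)=\gamma(x)-\bar\gamma_k$ and $g(U)=\sum_{x\in U}g(x)$. Then $\|g(x)\|_k\le1$, and $U$ is balanced exactly when $g(U)=0$. Fix a multiple $s$ of $\operatorname{lcm}(1,\ldots,p+1)$ with $s>s_0(p,1)$. Let $c$ be valid in Lemma 5.1 for $A=1$ and all sizes from $s-1$ to $2s$. Put $K=\lfloor ck/(5s)\rfloor$ and $J=\{0,\ldots,K-1\}$.

Apply Lemma 5.1 repeatedly to the full interval. For each $x\in J$, choose sets $B_x,A_x,A_x'$ of sizes $s-1$, $s$ and $s+D$ such that

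$$
g(B_x)=-g(x),\qquad g(A_x)=g(A_x')=0 .
$$

The required values of $\gamma$ are integral by Lemma 2.2. Together with $J$, these sets use at most $4sK\le4ck/5$ positions, so we can choose them disjoint from one another and from $J$. The set $W$ of remaining positions is balanced, and $|W|\ge k/5$.

The Steinitz lemma [11] states that vectors of norm at most $1$ with sum zero, in a $p$-dimensional normed space, can be ordered so that every partial sum has norm at most $p$. Order $W$ in this way, using the vectors $g(x)$. Cut it into consecutive runs $W_1,\ldots,W_q$ of length $H$, the last possibly shorter. Here $H$ is a multiple of $\operatorname{lcm}(1,\ldots,p+1)$, to be chosen below. The vectors

$$
z_a=g(W_1\cup\cdots\cup W_a)
$$

are integral, with $\|z_a\|_k\le p$ and $z_0=z_q=0$.

We now apply Lemma 5.1 to $J$, with $A=1+p(10s/c)^p$. Let $s'=s_0(p,A)$, let $c'$ be the corresponding constant, and let $z^*$ be an integer vector nearest to $s'\bar\gamma_K$. Choose $H=H(p)$ so large that $2s'k/H\le c'K$. We can then choose pairwise disjoint $s'$-element sets $U_a,U_a'\subseteq J$, for $1\le a<q$, with

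$$
\gamma(U_a)=z^*+z_a,\qquad\gamma(U_a')=z^*.
$$

Put

$$
Z_a^+=U_a\cup\bigcup_{x\in U_a'}B_x,\qquad Z_a^-=U_a'\cup\bigcup_{x\in U_a}B_x,
$$

and $Z_0^+=Z_q^-=\varnothing$. Since $g(Z_a^\pm)=\pm z_a$, each of the sets

$$
Z_{a-1}^+\cup W_a\cup Z_a^-,\qquad1\le a\le q,
$$

is balanced. So is $\{x\}\cup B_x$ for every $x\in J$ that lies in no $U_a$ or $U_a'$.

These balanced sets have size at most $H+2ss'$, and they partition the positions outside the sets $A_x\cup A_x'$. Their number is $q+K-2s'(q-1)\le K$, because $q\ge2$ for large $k$. Adjoin each of them to a different set $A_x\cup A_x'$. The resulting $K$ sets are the cells, with $u=\mathbf 1_{A_x'}-\mathbf 1_{A_x}$. $\square$

The next three proofs apply the Lovász local lemma to connected sets, following Frieze and Molloy [9] and Bilu and Linial [4]. For the local lemma and the tail bounds used below, see [1].

LEMMA 5.2. *Let a finite graph have positive integer vertex weights with $\deg(a)\le\Delta w(a)$, where $\Delta\ge10$ is an integer. Attach to each vertex some members of a family of independent random variables, so that distinct nonadjacent vertices share no variable. For each nonempty connected vertex set $S$, let $E_S$ be an event determined by the variables attached to $S$. If $\Pr(E_S)\le\Delta^{-5w(S)}$ for all $S$, where $w(S)=\sum_{a\in S}w(a)$, then with positive probability no $E_S$ occurs.*

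PROOF. Replace each vertex $a$ by a path of $w(a)$ vertices and distribute its edges evenly along the path. The new graph has maximum degree at most $\Delta_1=\Delta+2$. By the standard count of rooted subtrees, at most $(3\Delta_1)^m$ connected sets of weight $m$ contain a given vertex.

Put $x_S=\Delta_1^{-3w(S)}$, so that $\sum_{S\ni a}x_S\le4\Delta_1^{-2}$. Write $T\sim S$ if $T$ meets the closed neighborhood of $S$, which has at most $\Delta_1w(S)$ vertices. The event $E_S$ is independent of the family of events $E_T$ with $T\not\sim S$, and

$$
x_S\prod_{T\sim S}(1-x_T)\ge x_S\exp(-8w(S)/\Delta_1)\ge\Delta_1^{-4w(S)}\ge\Delta^{-5w(S)}.
$$

The asymmetric local lemma now applies. $\square$

PROOF OF LEMMA 3.2. For a set $S$ of treatments, write $r(S)=\sum_{i\in S}r_i$, and suppose that $r(S)\le bk/2$. Let $X$ be the set of blocks in which $S$ holds more than half of the units. Let $h$ count the units of $S$ outside $X$ together with the units of other treatments in $X$. Then $h\ge\sum_if_i(X)$ and $\bigl|k|X|-r(S)\bigr|\le h$. By (2.3), $h\ge\varepsilon(r(S)-h)$, so $h\ge\varepsilon r(S)/2$. Only split blocks contribute to $h$, each at most $k/2$. Hence $S$ splits at least $\varepsilon r(S)/k$ blocks.

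Give each block, independently, a uniformly random ordering and a uniformly random index in $\{1,\ldots,k-1\}$. Form digraphs $H_1,\ldots,H_{k-1}$ on the treatments as follows. A block of index $x$ contributes an arc to $H_x$, from its treatment in position $x$ to its treatment in position $0$. We claim that, with positive probability:

(a) each $H_x$ has at least $2\delta r(S)$ arcs leaving $S$, and at least that many entering $S$, whenever $r(S)\le bk/2$;

(b) $|m_{ix}-r_i/k|\le\delta r_i$ for all $i,x$.

Join two treatments if they share a block. It suffices to prove (a) for connected $S$, since the arc counts add over components. A split block contributes an arc of $H_x$ in a specified direction with probability at least $k^{-2}$. Each count in (a) thus has mean at least $4\delta r(S)$. By Chernoff's bound, it is too small with probability at most $\exp(-\delta r(S)/2)$. By Hoeffding's inequality, each inequality in (b) fails with probability at most $2\exp(-2\delta^2r_i)$.

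Include the failures of (b) in the events for singletons. Then $\Pr(E_S)\le4k\exp(-\delta^2r(S))$. Lemma 5.2, with $w(i)=\lfloor r_i/r\rfloor$ and $\Delta=2kr$, proves the claim.

Fix such an outcome and a position $x\ge1$. The integers $a_i=m_{ix}-m_{ix}^*$ have sum zero and satisfy $|a_i|\le2\delta r_i$. For every set $S$,

$$
\sum_{i\in S}a_i\le2\delta\min\{r(S),\,bk-r(S)\},
$$

which by (a) is at most the number of arcs of $H_x$ leaving $S$. The integral max-flow min-cut theorem gives a set of arcs with outdegree minus indegree equal to $a_i$ at every $i$. Interchange positions $0$ and $x$ in the corresponding blocks. This makes column $x$ correct.

Different values of $x$ use different blocks, so columns $1,\ldots,k-1$ can all be corrected. Column $0$ is then correct because of the row sums. $\square$

PROOF OF LEMMA 3.4. We use the existence of expanders [13] in the following form. There is an absolute integer $a$ such that, for every $m$, some loopless multigraph on $m$ vertices has maximum degree at most $a$ and at least $\min\{|U|,m-|U|\}$ edges leaving each vertex set $U$. Place such a graph on the units of each treatment. For a set $X$ of at most $b/2$ blocks, at least $\sum_if_i(X)\ge k|X|/(2n)$ edges have exactly one end in $X$.

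Let each unit independently select at most one incident edge, choosing each with probability $1/a$. Retain an edge if both ends select it. The retained edges form a matching.

Among the edges with exactly one end in $X$, at least $k|X|/(4an)$ are pairwise disjoint. These are retained independently with probability $a^{-2}$. Thus at least $k|X|/(8a^3n)$ retained edges leave $X$, except with probability at most $\exp(-k|X|/(32a^3n))$.

Attach to a block the selections of its units and their neighbors, and join blocks that share a variable. Lemma 5.2 applies with unit weights and $\Delta=(a+1)^2k$. Adding over components, we obtain a matching with at least

$$
k|X|/(8a^3n)\ge2n^{-2}k|X|
$$

edges leaving every $X$ with $|X|\le b/2$. Any refinement that keeps matched units together is therefore $2n^{-2}$-expanding.

For treatment $i$, list its matched pairs first and its unmatched units afterward. Cut the list into packets of $2D$ units, the last possibly of $D$ units. No pair is separated. Let $Q\ge r_i/(2D)$ be the number of packets, and let $\nu=\max_jn_{ij}$. A packet shares a block with at most $2D\nu$ other packets of this treatment, and

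$$
t=\lfloor Q/r_*\rfloor\ge n\nu/(2D)-1>2D\nu .
$$

The Hajnal–Szemerédi theorem [12] states that a graph of maximum degree less than $t$ has a proper $t$-coloring whose class sizes differ by at most one. It divides the packets into groups of between $r_*$ and $2r_*$ packets, with no two packets of a group sharing a block.

Take these groups as the new treatments. Their replications are multiples of $D$ in $[r_*,4Dr_*]$, and each occurs at most $2D$ times in a block. Since $4D\le n$, the refinement is $(n,2n^{-2})$-tame. $\square$

Repeated random halving of hypergraphs appears in Bansal, Svensson and Trevisan [3]. Here we must continue until $k$ is far below the replications, where a direct tail bound for each set $X$ is too weak. We overcome this by representing $X$ through sparse random subsets, which is Maurey's sampling argument [19].

PROOF OF LEMMA 3.5. Put $\theta=k^{-1/10}\le n^{-5}$, $\delta=\theta^2$ and $\alpha_h=k_h/k$. Independently for each treatment, proceed as follows. If it is large, place it in a reserve $T_0$ with probability $\theta$. If it is not placed in $T_0$, place it in $T_h$ with probability $\alpha_h$, for $h=1,2$. A large treatment lies in $T_h$ with probability $\pi_h$, where $\pi_0=\theta$ and $\pi_h=(1-\theta)\alpha_h$ for $h=1,2$.

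*Step 1: an approximate division.* We show that, with positive probability,

$$
\Bigl|\sum_{i\text{ large}}(\mathbf 1_{T_h}(i)-\pi_h)f_i(X)\Bigr|\le\delta k|X|\qquad\text{for all }X\text{ and }h=0,1,2, \tag{5.3}
$$

and, for every block $j$,

$$
\Bigl|\alpha_2\sum_{i\in T_1}n_{ij}-\alpha_1\sum_{i\in T_2}n_{ij}\Bigr|\le\delta k,\qquad q_j:=\sum_{i\in T_0}n_{ij}\le2\theta k. \tag{5.4}
$$

Let $F_i(y)=\max\{0,\min\{y,r_i-y\}\}$ and $\rho=\min\{1,\,16n/(\delta^2r_*)\}$. For a set $Y$ of blocks, consider the inequalities

$$
\Bigl|\sum_{i\text{ large}}(\mathbf 1_{T_h}(i)-\pi_h)F_i\bigl(n_i(Y)/\rho\bigr)\Bigr|\le\frac{\delta k|Y|}{2\rho},\qquad h=0,1,2. \tag{5.5}
$$

We have $\sum_iF_i(n_i(Y)/\rho)^2\le nr_*k|Y|/\rho$. By Hoeffding's inequality, each of (5.5) fails with probability at most

$$
2\exp\Bigl(-\frac{\delta^2k|Y|}{2\rho nr_*}\Bigr)\le2\exp\Bigl(-\frac{\delta^4k|Y|}{32n^2}\Bigr)\le2\exp(-k^{1/10}|Y|).
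$$

Since $\sum_in_{ij}^2\le nk$, each inequality in (5.4) fails with probability at most $2\exp(-2\delta^2k/n)\le2\exp(-k^{1/10})$.

Join two blocks if they share a treatment. The maximum degree is at most $knr_*\le k^9$. Lemma 5.2, with unit weights and $\Delta=k^9$, gives an outcome satisfying (5.4), and (5.5) for all connected $Y$. A treatment meets at most one component of any set of blocks, and $F_i(0)=0$. Hence (5.5) holds for every $Y$.

Fix this outcome. If $\rho=1$, then (5.3) is immediate. Otherwise, given $X$, form $Y$ by keeping each block of $X$ independently with probability $\rho$. For a large treatment $i$, put $y=n_i(X)$ and $Z=n_i(Y)/\rho$. Then

$$
\mathrm EZ=y,\qquad\operatorname{Var}Z\le ny/\rho=\delta^2r_*y/16 .
$$

We claim that

$$
|\mathrm EF_i(Z)-F_i(y)|\le\delta y/2. \tag{5.6}
$$

If $y\ge r_i/4$, this holds because $F_i$ is $1$-Lipschitz and $\operatorname{Var}Z\le\delta^2y^2/4$. If $y<r_i/4$, then $F_i(y)=\mathrm EZ$ and

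$$
0\le Z-F_i(Z)\le2\max\{0,\,Z-r_i/2\}\le2(Z-y)^2/r_i .
$$

The last expression has expectation at most $\delta^2y/8$, which proves (5.6).

Now average (5.5) over $Y$, and use (5.6) together with $\sum_in_i(X)=k|X|$. This gives (5.3).

*Step 2: exact block sizes.* For $h=1,2$, all units of the treatments in $T_h$ go to design $h$. It remains to divide the reserve. By (5.3) and tameness,

$$
\sum_{i\in T_0}f_i(X)\ge\tfrac12\theta\varepsilon k\min\{|X|,\,b-|X|\}. \tag{5.7}
$$

We have $b\ge2$, since $r_*/4>n$. Taking $X=\{j\}$ therefore gives $q_j\ge\theta\varepsilon k/2$.

In block $j$, design $1$ still needs $s_j=k_1-\sum_{i\in T_1}n_{ij}$ units. By (5.4), $|s_j-\alpha_1q_j|\le\delta k$, so $s_j>0$. The ratio $\alpha=\sum_js_j/\sum_jq_j$ satisfies $|\alpha-\alpha_1|\le2\theta/\varepsilon\le2n^{-3}$.

The number $\sum_js_j=\sum_{i\in T_0}\alpha r_i$ is a multiple of $D$. We can therefore round the numbers $\alpha r_i$, $i\in T_0$, to multiples $t_i$ of $D$ with

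$$
|t_i-\alpha r_i|<D,\qquad\sum_{i\in T_0}t_i=\sum_js_j .
$$

In particular, $1/4\le t_i/r_i\le3/4$. The errors $\zeta_j=s_j-\sum_{i\in T_0}n_{ij}t_i/r_i$ have sum zero, and

$$
|\zeta_j|\le\delta k+2\theta k\Bigl(\frac{2\theta}\varepsilon+\frac D{r_*}\Bigr)\le\frac{\theta\varepsilon k}8 .
$$

Together with (5.7), this shows that, for every $X$,

$$
\sum_{j\in X}s_j\le\sum_{i\in T_0}\Bigl(\frac{t_i}{r_i}n_i(X)+\frac14f_i(X)\Bigr)\le\sum_{i\in T_0}\min\{n_i(X),\,t_i\}.
$$

These are the cut conditions for a flow with supply $s_j$ at block $j$, demand $t_i$ at treatment $i$, and capacity $n_{ij}$ between them. An integral flow selects $s_j$ reserve units from each block, with $t_i$ units from each $i\in T_0$. Give these units to design $1$ and the other reserve units to design $2$.

The block sizes are now $k_1$ and $k_2$. Only large treatments were divided, and their parts are multiples of $D$ of size at least $r_*/4$. The large treatments in $T_h$ remain large. By (5.3), for $|X|\le b/2$ they contribute at least

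$$
\bigl((1-\theta)\alpha_h\varepsilon-\delta\bigr)k|X|\ge(\varepsilon-2\theta)k_h|X|
$$

to the left side of (2.3) for design $h$. Both designs are thus $(n,\varepsilon-2\theta)$-tame. $\square$

PROOF OF THEOREM 4.2. Necessity is Lemma 2.2. For sufficiency, take $C_p'\ge\max\{k_0,\,6L^4,\,p+1\}$. Let $A,A'$ be as in Lemma 3.1, and let $B$ be the nonempty balanced set of all other positions. Put $Q=|A||A'||B|\le L^2k$ and $t=2Q^2+Q$.

Choose $a_i,c_i$ as in (3.2), with $P$ the set of all positions. We will assign the units to the classes $A,A',B$, with the correct number from each block, so that the three counts for treatment $i$ are congruent modulo $Q$ to

$$
|A|(a_i-c_i),\qquad|A'|(a_i+c_i),\qquad|B|a_i. \tag{5.8}
$$

These three numbers sum to $r_i$. Their sums over $i$ are $b|A|$, $b|A'|$ and $b|B|$.

We use two known results. The first is due to Frank, Király and Kriesell [8]. If every partition of the vertices of a hypergraph into $m$ parts is crossed by at least $h(m-1)$ hyperedges, then there are $h$ spanning trees whose edges are pairs taken from distinct hyperedges. The second is due to Thomassen [22]. A $(2Q^2+Q)$-edge-connected loopless multigraph has an orientation with any prescribed outdegrees modulo $Q$, provided that their sum is congruent to the number of edges.

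A partition of the treatments into $m\ge2$ parts is crossed by at least $C_p'k^2m\ge2tm$ blocks. We thus obtain $2t$ spanning trees, and hence two $t$-edge-connected multigraphs $G,G'$ on the treatments. Each edge is a pair of units in one block, and different edges use different blocks.

For each edge of $G$, one unit will go to $A$ and the other to $B$. For each edge of $G'$, one will go to $A'$ and the other to $B$. Assign all other units arbitrarily, subject to the class sizes. Send the tail of each oriented edge to $A$ or $A'$, respectively. Thomassen's theorem then lets us attain the first two residues in (5.8), since the totals over $i$ are correct. The third residue follows from the row sums.

Each treatment now has, in each class, a number of units divisible by the size of the class. Divide these units into groups of that size. For each class, the groups and blocks form a regular bipartite multigraph. By König's theorem, its edges can be properly colored by the positions of the class. Every row of $M_d$ is then a linear combination of $\mathbf 1_A$, $\mathbf 1_{A'}$ and $\mathbf 1_B$, and is balanced. $\square$

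## REFERENCES

[1] Alon, N. and Spencer, J. H. (2016). *The Probabilistic Method*, 4th ed. Wiley, Hoboken, NJ.

[2] Arkhipov, G. I., Chubarikov, V. N. and Karatsuba, A. A. (2004). *Trigonometric Sums in Number Theory and Analysis*. de Gruyter, Berlin.

[3] Bansal, N., Svensson, O. and Trevisan, L. (2019). New notions and constructions of sparsification for graphs and hypergraphs. arXiv:1905.01495.

[4] Bilu, Y. and Linial, N. (2006). Lifts, discrepancy and nearly optimal spectral gap. *Combinatorica* **26** 495–519.

[5] Bradley, R. A. and Yeh, C.-M. (1980). Trend-free block designs: Theory. *Ann. Statist.* **8** 883–893.

[6] Chai, F.-S. and Majumdar, D. (1993). On the Yeh–Bradley conjecture on linear trend-free block designs. *Ann. Statist.* **21** 2087–2097.

[7] Chai, F.-S. and Stufken, J. (1999). Trend-free block designs for higher order trends. *Util. Math.* **56** 65–78.

[8] Frank, A., Király, T. and Kriesell, M. (2003). On decomposing a hypergraph into $k$ connected sub-hypergraphs. *Discrete Appl. Math.* **131** 373–383.

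[9] Frieze, A. M. and Molloy, M. (1999). Splitting an expander graph. *J. Algorithms* **33** 166–172.

[10] Garey, M. R., Johnson, D. S. and Stockmeyer, L. (1976). Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* **1** 237–267.

[11] Grinberg, V. S. and Sevast'yanov, S. V. (1980). Value of the Steinitz constant. *Funct. Anal. Appl.* **14** 125–126.

[12] Hajnal, A. and Szemerédi, E. (1970). Proof of a conjecture of P. Erdős. In *Combinatorial Theory and Its Applications II* 601–623. North-Holland, Amsterdam.

[13] Hoory, S., Linial, N. and Wigderson, A. (2006). Expander graphs and their applications. *Bull. Amer. Math. Soc.* **43** 439–561.

[14] Kiefer, J. (1975). Construction and optimality of generalized Youden designs. In *A Survey of Statistical Design and Linear Models* 333–353. North-Holland, Amsterdam.

[15] Lin, M. and Dean, A. M. (1991). Trend-free block designs for varietal and factorial experiments. *Ann. Statist.* **19** 1582–1596.

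[16] Lin, W.-C. and Stufken, J. (1999). On finding trend-free block designs. *J. Statist. Plann. Inference* **78** 57–70.

[17] Majumdar, D. and Stufken, J. (2008). Optimal designs for mixed models in experiments based on ordered units. *Ann. Statist.* **36** 1090–1107.

[18] Müyesser, A. and Pokrovskiy, A. (2022). A random Hall–Paige conjecture. arXiv:2204.09666.

[19] Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, Exp. V. École Polytechnique, Palaiseau.

[20] Prouhet, E. (1851). Mémoire sur quelques relations entre les puissances des nombres. *C. R. Acad. Sci. Paris* **33** 225.

[21] Stufken, J. (1988). On the existence of linear trend-free block designs. *Comm. Statist. Theory Methods* **17** 3857–3863.

[22] Thomassen, C. (2012). The weak 3-flow conjecture and the weak circular flow conjecture. *J. Combin. Theory Ser. B* **102** 521–529.

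[23] Wooley, T. D. (2019). Nested efficient congruencing and relatives of Vinogradov's mean value theorem. *Proc. London Math. Soc.* **118** 942–1016.

[24] Yeh, C.-M. and Bradley, R. A. (1983). Trend-free block designs: Existence and construction results. *Comm. Statist. Theory Methods* **12** 1–24.
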